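\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\e{\mathbf{e}}
\newcommand\Gam{\Gamma}
\newcommand\Lam{\Lambda}
\newcommand\lam{\lambda}
\newcommand\eps{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A function that tiles by translations, but never periodically}
\author{Claude}
\date{Autonomous unpublished manuscript}
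\keywords{Tiling, translates, lattices, aperiodicity, spectral gap, density}

\begin{document}

\begin{abstract}
An integrable function \emph{tiles} $\R^d$ by a discrete set $\Lam$ if its translates along $\Lam$ add up to a constant, called the level of the tiling. Kolountzakis and Lev asked whether a function that tiles by a set of bounded density must also tile, at some level, by a lattice. We show that the answer is negative in every dimension $d \geq 2$. In fact, there is a positive Schwartz function that tiles by a small perturbation of $\Z^d$, but none of whose tilings, at any level, has even one nonzero period. We also solve a second problem of the same authors, by showing that the translation set of a tiling of $\R$ at level zero need not have a density.
\end{abstract}

\maketitle

\section{Introduction}

Given $f \in L^1(\R^d)$ and a nonempty discrete set $\Lam \subset \R^d$, we call $f+\Lam$ a \emph{tiling at level $w$} if
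\begin{equation}
\sum_{\lam\in\Lam} f(x-\lam) = w \quad \text{a.e.,}
\end{equation}
with absolute convergence a.e. The set $\Lam$ has \emph{bounded density} if the number of its points in a unit ball is bounded independently of the ball. A \emph{period} of $\Lam$ is a vector $v$ with $\Lam+v=\Lam$. Lattices are always assumed to have full rank.

How much order does the tiling condition impose? On the line, if $f$ is nonzero and compactly supported, then a translation set of bounded density must be a finite union of arithmetic progressions \cite{LM91}, \cite{KL96}. For functions of unbounded support there are other translation sets as well \cite{KL16}. The survey \cite{KL21} by Kolountzakis and Lev ends with four groups of problems on the structure that remains in general. One of them, on tilings of unbounded density, was recently solved by Tselishchev \cite{Tse26}. Here we answer two others: the problem on lattice tilings, in all dimensions $d\geq2$, and the problem on density at level zero.

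\subsection{Tiling by a lattice}
The function in \cite{KL16} has a non-periodic tiling, but it also tiles by every sufficiently dense lattice. In the structured case, a lattice tiling is known always to exist:

\begin{thm}[{\cite{KL96} for $d=1$, \cite{Liu21} in general}]
\label{thmLiu}
Suppose that $f \in L^1(\R^d)$ tiles by a disjoint union of finitely many translated lattices. Then $f$ tiles, at some level, by a single lattice.
\end{thm}

It was asked in \cite{KL16}, \cite{Liu21} and \cite[Section 6.4]{KL21} whether the same conclusion holds for a function that tiles by an arbitrary set of bounded density. Our main result shows that it does not, and that even a single period may be unattainable.

\begin{thm}
\label{thmMain}
Let $d \geq 2$ and $0<\eps<\frac12$. There are a positive Schwartz function $f$ on $\R^d$ and a set
\begin{equation}
\label{eqPert}
\Lam = \{\lam_n : n \in \Z^d\}, \qquad |\lam_n - n| < \eps,
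\end{equation}
with the following properties:
\begin{enumerate}
\item[(i)] $f+\Lam$ is a tiling at level one;
\item[(ii)] if $f+\Gam$ is any tiling, at any level, then $\Gam$ has no nonzero period.
\end{enumerate}
Given $0<\kappa<1$, one can moreover arrange that $f(x) = O(\exp(-|x|^\kappa))$.
\end{thm}

In particular $f$ tiles by no lattice. By Theorem \ref{thmLiu}, it does not tile by a finite disjoint union of translated lattices either.

The question is a version of the periodic tiling conjecture in which the level is allowed to change. At a fixed level the conjecture holds in $\Z^2$, both for finite sets \cite{Bha20} and for finitely supported integer-valued functions \cite{GT25}. It was disproved in high dimensions by Greenfeld and Tao \cite{GT24}, and a counterexample in dimension three appears in the preprint \cite{Ope26}. These counterexamples do not answer our question. Each of the tiles is a finite union of integer translates of a fundamental domain for $\Z^d$, and so it tiles by $\Z^d$ at a higher level. The function in Theorem \ref{thmMain} is aperiodic at all levels at once.

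\subsection{The spectrum of a translation set}
Write $\delta_\Lam = \sum_{\lam\in\Lam}\delta_\lam$. If $\Lam$ has bounded density then $\delta_\Lam$ is a tempered distribution, and we call the closed set
\[
\spec(\Lam) := \supp(\ft{\delta}_\Lam)
\]
the \emph{spectrum} of $\Lam$. The spectrum of a lattice is the dual lattice. We will deduce Theorem \ref{thmMain} from the following statement about point sets.

\begin{thm}
\label{thmSpec}
Let $d \geq 2$ and $0<\eps<\frac12$. There is a set $\Lam$ of the form \eqref{eqPert} such that $\ft{\delta}_\Lam = \delta_0$ near the origin, and such that no nonempty set $\Gam$ of bounded density with $\spec(\Gam)\subset\spec(\Lam)$ has a nonzero period. In particular, $\spec(\Lam)$ contains no lattice.
\end{thm}

The idea is easiest to see in the plane. Start with finitely many translates of $\Z^2$. Slide the columns of one translate vertically, and the rows of another horizontally. Then the spectrum lies in the grid $(\R\times\Z)\cup(\Z\times\R)$ and meets the coordinate axes only at integer points. A lattice contained in the grid must meet one of the axes in a nontrivial subgroup. So it is enough to remove from the spectrum one point of every nontrivial subgroup of $\Z\times\{0\}$ and of $\{0\}\times\Z$.

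Sliding the columns has no effect on the horizontal axis, but sliding the rows does. We use the rows to cancel atoms on the horizontal axis, and the columns to cancel atoms on the vertical axis. The main difficulty is that infinitely many exact cancellations are required, each on an open set.

Moving columns in different directions is a classical way to destroy the periodicity of a given tiling, see e.g.\ \cite{Sza85}. The use of an implicit function argument to create a spectral gap is due to Kargaev \cite{Kar82}, and was applied to tilings in \cite{KL16}, \cite{Lev22}, \cite{KL21}. See also \cite{Bjo26} for stationary point processes with a gap around the origin. The new feature here is that gaps are prescribed at arbitrarily high frequencies, where the problem is no longer close to a linear one.

\subsection{Weighted tilings of the line}
We do not settle the lattice problem for $d=1$. We can show, however, that its answer becomes negative if the translates may carry weights arbitrarily close to one. A positive solution on the line would therefore have to use the exact equality of the weights.

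\begin{thm}
\label{thmWeights}
Let $0<\eps<1$. There are a union $\Lam\subset\R$ of four arithmetic progressions, weights $m_\lam\in(1-\eps,1+\eps)$, and a positive Schwartz function $f$, such that
\[
\sum_{\lam\in\Lam} m_\lam f(x-\lam)=1, \quad x\in\R,
\]
but $f$ does not tile by any lattice, at any level.
\end{thm}

\subsection{Density of tilings at level zero}
\label{secIntroZero}
A set $\Lam\subset\R$ has \emph{uniform density} $D$ if $r^{-1}\#(\Lam\cap[x,x+r))\to D$ as $r\to+\infty$, uniformly in $x$. The following is known.

\begin{thm}[{\cite{KL96}, \cite{KL21}}]
Let $f+\Lam$ be a tiling of $\R$ at level $w$, with $f$ nonzero and $\Lam$ of bounded density. If $w\neq0$ then $\Lam$ has a uniform density. If $w=0$ then $\Lam$ meets every sufficiently long interval.
\end{thm}

Some sets admit tilings only at level zero \cite[Section 5]{Lev22}, so the second case cannot be reduced to the first. It was asked in \cite[Section 6.1]{KL21} whether a uniform density must nevertheless exist. We show that even the asymptotic density can fail to exist, and that this happens for every band-limited function whose Fourier transform vanishes near the origin.

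\begin{thm}
\label{thmDensity}
Let $f\in L^1(\R)$ satisfy $\supp(\ft f\,)\subset(-b,b)\setminus\{0\}$, and let $0<2b<D_1<D_2$. Then there is a uniformly discrete set $\Lam\subset\R$ such that $f+\Lam$ is a tiling at level zero, while
\begin{equation}
\label{eqDens}
\liminf_{r\to+\infty}\frac{\#(\Lam\cap(-r,r))}{2r}=D_1,\qquad
\limsup_{r\to+\infty}\frac{\#(\Lam\cap(-r,r))}{2r}=D_2 .
\end{equation}
\end{thm}

\subsection{Organization of the paper}
Section \ref{secPrelim} collects some lemmas and reduces Theorem \ref{thmMain} to Theorem \ref{thmSpec}.

Section \ref{secObs} gives a condition on the spectrum which rules out all periods. In Section \ref{secSeq} we construct the sequences that govern the sliding. These two ingredients are combined in Section \ref{secAper} to prove Theorem \ref{thmSpec}. Theorem \ref{thmWeights} is proved there too.

Section \ref{secZero}, which can be read independently, contains the proof of Theorem \ref{thmDensity}. Some remaining questions are listed in Section \ref{secOpen}.

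\section{Preliminaries. Tiling and the spectrum}
\label{secPrelim}

We write $e(x)=e^{2\pi i x}$ and $\ft f(t)=\int f(x)e(-t\cdot x)\,dx$. The standard basis of $\R^d$ is $\e_1,\dots,\e_d$, and $\T=\R/\Z$. A measure is \emph{translation-bounded} if its total variation on unit balls is uniformly bounded.

\subsection{Periods and the spectrum}
Let $\Delta_k$ be the difference operator $u\mapsto u(\cdot+\e_k)-u$. If $\Delta_k\mu=0$, then $\ft\mu$ is supported in $\{t: t_k\in\Z\}$. We need the following standard converse.

\begin{lem}
\label{lemDiff}
Let $\mu$ be a translation-bounded measure on $\R^d$.
\begin{enumerate}
\item[(i)] If $\supp(\ft\mu)\subset\{t_k\in\Z\}$, then $\Delta_k\mu=0$.
\item[(ii)] If $\supp(\ft\mu)\subset\{t_k\in\Z\}\cup\{t_l\in\Z\}$, then $\Delta_k\Delta_l\mu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (ii); the proof of (i) is the same with one factor. It suffices to treat $u=\mu*\varphi$ in place of $\mu$, where $\ft\varphi$ is an arbitrary smooth function of compact support. Then $u$ is a bounded function, and $\ft u$ has compact support and finite order. The function $(e(t_k)-1)(e(t_l)-1)$ vanishes on $\supp(\ft u)$, so a high enough power of it annihilates $\ft u$, see \cite[Theorem 2.3.3]{Hor90}. Thus $\Delta_k^R\Delta_l^Ru=0$ for some $R$.

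If $g$ is bounded and $\Delta_k^Rg=0$, then $n\mapsto g(x+n\e_k)$ is a bounded polynomial, hence $\Delta_kg=0$. Applying this to $g=\Delta_l^Ru$ gives $\Delta_l^R\Delta_ku=0$. Applying it to $g=\Delta_ku$ in the direction $\e_l$ gives $\Delta_l\Delta_ku=0$.
\end{proof}

Suppose that a set $\Gam$ of bounded density has the period $\e_k$. Its \emph{projection along $\e_k$} is the measure $\nu$ on $\R^{d-1}$ obtained by restricting $\delta_\Gam$ to $\{0\leq x_k<1\}$ and deleting the $k$'th coordinate. This measure is translation-bounded, and Poisson's formula in the variable $x_k$ gives
\begin{equation}
\label{eqSlab}
\ft\delta_\Gam=\delta_0(t_k)\otimes\ft\nu \quad\text{in the slab } \{|t_k|<1\}.
\end{equation}

\subsection{Zeros of exponential sums}
As in \cite{KL96}, we will use the Skolem--Mahler--Lech theorem \cite{Lec53}. It states that for a complex linear recurrence sequence $P(q)$, $q\geq0$, there is $m_0\geq1$ such that on each residue class modulo $m_0$ the sequence either vanishes identically or has finitely many zeros.

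\begin{lem}
\label{lemSML}
Let $P(q)=\sum_{j=1}^n c_j e(qx_j)$, where $n\geq1$, $c_j>0$ and $x_j\in\R$. Then there is $m\geq1$ such that $P(q)\neq0$ for every positive multiple $q$ of $m$.
\end{lem}

\begin{proof}
Since $P(0)>0$, only finitely many positive multiples of $m_0$ are zeros of $P$. Let $m$ be a multiple of $m_0$ that exceeds all of them.
\end{proof}

\subsection{Positive tiles with a prescribed Fourier zero set}

\begin{lem}
\label{lemTile}
Let $\mu$ be a real translation-bounded measure on $\R^d$ such that $\ft\mu=c\,\delta_0$ near the origin, $c>0$. Let $0<\kappa<1$. Then there is a positive Schwartz function $f$ with $f(x)=O(\exp(-|x|^\kappa))$, such that
\[
f*\mu=1,\qquad \{\ft f=0\}=\supp(\ft\mu)\setminus\{0\}.
\]
\end{lem}

\begin{proof}
Fix $1<p<1/\kappa$ and consider the classical product
\[
\varphi(x)=\prod_{i=1}^d\prod_{j=1}^\infty\frac{\sin(j^{-p}x_i)}{j^{-p}x_i}.
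\]
It is a real Schwartz function and is $O(\exp(-c_1|x|^{1/p}))$ for some $c_1>0$. Its Fourier transform is even, nonnegative, compactly supported, and positive at the origin. After a dilation we may assume that $\ft\varphi*\ft\varphi$ is supported in an open ball where $\ft\mu=c\,\delta_0$. Put $W(x)=\exp(-2|x|^\kappa)$.

The open set $U=\R^d\setminus\supp(\ft\mu)$ is symmetric. For $s\in U$ define $\varphi_s$ by
\[
\ft\varphi_s(t)=\ft\varphi((t-s)/r)+\ft\varphi((t+s)/r),
\]
where $r=r(s)>0$ is so small that $\supp(\ft\varphi_s)\subset U$. Then $\varphi_s$ is real, $\varphi_s=O(W)$, and $\varphi_s*\mu=0$. Countably many of the open sets $\{\ft\varphi_s>0\}$ cover $U$. Add the corresponding functions $\varphi_s$ with small enough positive coefficients, so that the series converges in the Schwartz space. We obtain a real function $h$ with
\[
|h|\leq W,\qquad h*\mu=0,\qquad \ft h\geq0,\qquad \{\ft h>0\}=U.
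\]

Next let $g=W*W*\varphi^2$, a Schwartz function. The inequality $|x+y|^\kappa\leq|x|^\kappa+|y|^\kappa$ shows that $g(x)=O(\exp(-|x|^\kappa))$. It also gives $W(x-y)\geq W(x)W(y)$, whence $g\geq c_2W$ with $c_2>0$. The transform $\ft g=(\ft W)^2\cdot(\ft\varphi*\ft\varphi)$ is nonnegative, is supported in $U\cup\{0\}$, and is positive at the origin. Moreover $g*\mu=c\,\ft g(0)$. A suitable positive multiple of $h+2c_2^{-1}g$ therefore has all the required properties.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thmMain} from Theorem \ref{thmSpec}]
Take $\Lam$ from Theorem \ref{thmSpec}, and let $f$ be given by Lemma \ref{lemTile} for $\mu=\delta_\Lam$. Then $f+\Lam$ is a tiling at level one.

Let $f+\Gam$ be a tiling at a level $w$. We have $f\geq c>0$ on the ball of radius $2$ about the origin, so a unit ball contains at most $w/c$ points of $\Gam$. Thus $\Gam$ has bounded density. As $f$ is a Schwartz function, we may take Fourier transforms and get $\ft f\cdot\ft\delta_\Gam=w\,\delta_0$. Hence
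\[
\spec(\Gam)\subset\{\ft f=0\}\cup\{0\}=\spec(\Lam),
\]
and so $\Gam$ has no nonzero period.
\end{proof}

\section{A spectral obstruction to periodicity}
\label{secObs}

In this section we describe a class of closed sets that cannot contain the spectrum of a set with a period.

Let $d\geq2$. Coordinate indices are read cyclically, so that $k-1$ means $d$ when $k=1$. Note that $k-1\neq k$. Define the closed sets
\begin{equation}
\label{eqSigma}
H_k=\{t\in\R^d: t_l\in\Z\text{ for all }l\neq k\},\qquad
\Sigma=\Z^d\cup\bigcup_{k=1}^d\{t\in H_k: t_{k-1}\neq0\}.
\end{equation}

\begin{thm}
\label{thmObs}
Let $S\subset\Sigma$ be a closed set with the following property:
\begin{equation}
\label{eqMiss}
\text{for each $1\leq i\leq d$ and $m\geq1$ there is a positive multiple $q$ of $m$ with $q\e_i\notin S$.}
\end{equation}
If $\Gam$ is a nonempty set of bounded density and $\spec(\Gam)\subset S$, then $\Gam$ has no nonzero period.
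\end{thm}

For the rest of the section we fix such a set $\Gam$.

\subsection{Decomposition of $\Gam$}
A point of $\Sigma$ has at most one non-integer coordinate. By Lemma \ref{lemDiff}, $\Delta_k\Delta_l\delta_\Gam=0$ whenever $k\neq l$.

Consider a coset $x+\Z^d$, and let $g(n)=1$ if $x+n\in\Gam$ and $g(n)=0$ otherwise. Then $\Delta_kg$ depends only on $n_k$, so
\[
g(n)=g_1(n_1)+\dots+g_d(n_d)
\]
with integer-valued functions $g_k$. The oscillation of $g$ is at most one, and it equals the sum of the oscillations of the $g_k$. Hence $g$ depends on at most one coordinate.

We say that the coset has \emph{type $0$} if $g$ is constant, and \emph{type $k$} if $g$ is a nonconstant function of $n_k$. Let $\Gam_k$ be the part of $\Gam$ lying in the cosets of type $k$. This gives a partition
\[
\Gam=\Gam_0\cup\Gam_1\cup\dots\cup\Gam_d .
\]
The set $\Gam_0$ is $\Z^d$-periodic. For $k\geq1$ the set $\Gam_k$ has the periods $\e_l$, $l\neq k$, so $\spec(\Gam_k)\subset H_k$. Translation by a period of $\Gam$ preserves the type of a coset. Therefore \emph{every period of $\Gam$ is a period of each $\Gam_k$}.

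\subsection{The atoms on the coordinate axes}
Let $A_k=\Gam_k\cap[0,1)^d$, a finite set.

\begin{lem}
\label{lemAtoms}
Let $0\leq k\leq d$. If $\Gam_k$ is nonempty then so is $A_k$. Further, let $q\in\Z$ and $1\leq i\leq d$, and suppose that $k=0$ or $i\neq k-1$. Then
\begin{equation}
\label{eqAtom}
\ft\delta_{\Gam_k}=\Big(\sum_{x\in A_k}e(-qx_i)\Big)\,\delta_{q\e_i}\quad\text{in a neighborhood of }q\e_i .
\end{equation}
\end{lem}

\begin{proof}
For $k=0$ we have $\Gam_0=A_0+\Z^d$, and \eqref{eqAtom} is Poisson's formula.

Let $k\geq1$. A point $t$ with $t_{k-1}=0$ and $t_k\notin\Z$ lies neither in $\Sigma$ nor in any $H_l$ with $l\neq k$. It is thus outside the spectra of $\Gam$ and of all $\Gam_l$, $l\neq k$, and hence outside $\spec(\Gam_k)$. As $\spec(\Gam_k)\subset H_k$, we obtain
\[
\spec(\Gam_k)\cap\{t_{k-1}=0\}\subset\Z^d .
\]
Let $\nu$ be the projection of $\Gam_k$ along its period $\e_{k-1}$. By \eqref{eqSlab}, $\ft\nu$ is supported in $\Z^{d-1}$. So $\nu$ is $\Z^{d-1}$-periodic by Lemma \ref{lemDiff}(i). This means that $\Gam_k$ and $A_k+\Z^d$ have the same projection along $\e_{k-1}$, which proves the first assertion. By \eqref{eqSlab} again, the Fourier transforms of these two sets agree in the slab $\{|t_{k-1}|<1\}$. For $i\neq k-1$ the slab contains $q\e_i$, and \eqref{eqAtom} follows.
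\end{proof}

\subsection{Proof of Theorem \ref{thmObs}}
Suppose that $v\neq0$ is a period of $\Gam$. Choose $k$ with $v_k\neq0$, and put $i=k-1$.

The set $\Gam_k$ is invariant under the lattice $L$ generated by $v$ and the $\e_l$, $l\neq k$. So it is a disjoint union of cosets $x+L$, where $x$ runs through a finite, possibly empty, set $B$. For $q\in\Z$, the point $q\e_i$ belongs to the dual lattice exactly when $qv_i\in\Z$. By Poisson's formula, near $q\e_i$ the distribution $\ft\delta_{\Gam_k}$ is an atom of mass
\[
|v_k|^{-1}\sum_{x\in B}e(-qx_i)\quad\text{if }qv_i\in\Z,
\]
and is zero otherwise. If $v_i$ is rational, let $q_0$ be its denominator and let $c=|v_k|^{-1}$. If $v_i$ is irrational, let $q_0=1$ and $c=0$.

Lemma \ref{lemAtoms} applies, with this $i$, to each $\Gam_l$ with $l\neq k$. So for every positive multiple $q$ of $q_0$ we have $\ft\delta_\Gam=P(q)\,\delta_{q\e_i}$ near $q\e_i$, where
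\[
P(q)=\sum_{\substack{0\leq l\leq d\\ l\neq k}}\ \sum_{x\in A_l}e(-qx_i)+c\sum_{x\in B}e(-qx_i).
\]
If one of the sets $A_l$, $l\neq k$, were nonempty, Lemma \ref{lemSML} would give $m$ such that $q\e_i\in\spec(\Gam)$ for all positive multiples $q$ of $mq_0$. This contradicts \eqref{eqMiss}. Hence these sets are empty, which means that $\Gam=\Gam_k$ and that $A_k$ is nonempty.

Now consider the $k$'th axis. Since $k\neq k-1$, Lemma \ref{lemAtoms} shows that near $q\e_k$ the distribution $\ft\delta_\Gam$ is an atom of mass $\sum_{x\in A_k}e(-qx_k)$. By Lemma \ref{lemSML}, this again contradicts \eqref{eqMiss}.
\qed

\section{Sequences with infinitely many spectral gaps}
\label{secSeq}

In this section we construct a single real sequence $\{\alpha_n\}$ for which infinitely many of the sequences $\{e(q\alpha_n)\}$ have a prescribed Fourier transform near the origin.

Fix $r\geq6$ and a vector $\tau=(\tau_1,\dots,\tau_r)$ such that $1,\tau_1,\dots,\tau_r$ are linearly independent over $\Q$. Put
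\[
p(q)=\sum_{i=1}^r e(q\tau_i).
\]

\begin{thm}
\label{thmSeq}
Let $\sigma\in\R$ and $\eps>0$. There are real numbers $\alpha_n$, $n\in\Z$, with $|\alpha_n-\sigma|<\eps$, and for each $j\geq1$ a positive multiple $q_j$ of $j$ and a number $\eta_j>0$, such that
\begin{equation}
\label{eqGap}
\sum_{n\in\Z}e(-q_j\alpha_n)\,e(-nt)=-p(-q_j)\,\delta_0(t)\quad\text{in }(-\eta_j,\eta_j)
\end{equation}
in the sense of distributions.
\end{thm}

By Lemma \ref{lemSML} no periodic sequence has this property. We will obtain $\{\alpha_n\}$ as a uniform limit of periodic sequences, adding one gap at a time. The gaps are kept so narrow that they use up only a small proportion of the degrees of freedom.

\subsection{Admissible sequences}
We identify real $N$-periodic sequences with vectors in $\R^N$.

\begin{definition}
Let $J\geq0$, let $q_1,\dots,q_J$ be positive integers, and let $\eta_1,\dots,\eta_J\in[0,\frac14]$. A real $N$-periodic sequence $\alpha$ is \emph{admissible} for $(q_j,\eta_j)_{j\leq J}$ if the following two conditions hold.
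\begin{enumerate}
\item[(A)] For all $j\leq J$ and all integers $k$ with $|k|\leq\eta_jN$,
\begin{equation}
\label{eqA}
\Phi_{j,k}(\alpha):=\sum_{n=0}^{N-1}\big(e(q_j\alpha_n)+p(q_j)\big)\,e(kn/N)=0 .
\end{equation}
\item[(B)] The sequences
\begin{equation}
\label{eqB}
\{e(\theta n+sq_j\alpha_n)\}_{n\in\Z},\qquad j\leq J,\quad s=\pm1,\quad \theta\in[-\eta_j,\eta_j],
\end{equation}
indexed by the triples $(j,s,\theta)$, are linearly independent over $\CC$.
\end{enumerate}
\end{definition}

Condition (A) says that the periodic sequence $e(q_j\alpha_n)+p(q_j)$ has no frequencies in $[-\eta_j,\eta_j]$. Thus neither condition changes when $N$ is replaced by a multiple. The role of (B) is to keep the equations \eqref{eqA} independent for all these multiples simultaneously.

\begin{lem}
\label{lemOpen}
Fix $N$ and $q_1,\dots,q_J$. The set of $(\alpha,\eta_1,\dots,\eta_J)\in\R^N\times[0,\frac14]^J$ satisfying {\rm(B)} is relatively open.
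\end{lem}

\begin{proof}
The sequence \eqref{eqB} is an eigenvector of the shift by $N$, with eigenvalue $e(N\theta)$. If the family is dependent, then so is a subfamily with a common eigenvalue, that is, with all the $\theta$'s in one coset $\omega+N^{-1}\Z$. Hence (B) fails if and only if there are $\omega\in[0,1/N]$ and a unit vector $c=(c_{j,s,k})$, indexed by $j\leq J$, $s=\pm1$, $|k|\leq N$, such that
\[
\sum_{j,s,k}c_{j,s,k}\,e(kn/N+sq_j\alpha_n)=0,\qquad 0\leq n<N,
\]
and such that for each index either $c_{j,s,k}=0$ or $|\omega+k/N|\leq\eta_j$. These conditions define a closed set of points $(\alpha,\eta,\omega,c)$. Since $(\omega,c)$ ranges over a compact set, the projection to $(\alpha,\eta)$ is closed as well.
\end{proof}

\subsection{Adding one more gap}

\begin{lem}
\label{lemStep}
Let $\alpha$ be admissible for $(q_j,\eta_j)_{j\leq J}$, where $\sum_{j\leq J}\eta_j\leq\frac1{16}$, and let $\eps'>0$. Then there are a positive multiple $q_{J+1}$ of $J+1$ and a periodic sequence $\alpha'$ with $\|\alpha'-\alpha\|_\infty<\eps'$, such that $\alpha'$ is admissible for $(q_j,\eta_j)_{j\leq J+1}$ whenever $\eta_{J+1}>0$ is small enough.
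\end{lem}

We divide the proof into five steps.

\subsubsection{The solutions of the old equations}
Choose a period $N$ of $\alpha$ with $N\geq8J+4$. Let $m$ be the number of equations in \eqref{eqA}. Then $m\leq N/8+J$, and hence
\begin{equation}
\label{eqCount}
N-4m\geq2 .
\end{equation}
The map $\Phi=(\Phi_{j,k}):\R^N\to\CC^m$ is smooth, with differential
\begin{equation}
\label{eqDPhi}
D\Phi_{j,k}(\alpha)\,y=2\pi i q_j\sum_{n=0}^{N-1}y_n\,e(kn/N+q_j\alpha_n),\qquad y\in\R^N.
\end{equation}
If this real-linear map were not onto $\CC^m$, there would be complex numbers $c_{j,k}$, not all zero, with
\[
\Re\sum_{j,k} c_{j,k}\,e(kn/N+q_j\alpha_n)=0\quad\text{for all }n.
\]
Writing the real part as half the sum of the expression and its conjugate, we would contradict (B). So $D\Phi(\alpha)$ is onto, and its kernel $T$ has dimension $N-2m$. The implicit function theorem provides a smooth map $h$, from a neighborhood of the origin in $T$ to $\R^N$, such that
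\begin{equation}
\label{eqH}
\Phi\circ h=0,\qquad h(0)=\alpha,\qquad Dh(0)\,y=y\quad(y\in T).
\end{equation}
(If $J=0$, then $T=\R^N$ and $h(y)=\alpha+y$.)

\subsubsection{Free coordinates}
Choose a set $F$ of $N-2m$ indices such that the restriction map $T\to\R^F$ is bijective. The vectors of $T$ that vanish outside $F$ form a space of dimension at least $N-4m$. By \eqref{eqCount} it contains two linearly independent vectors $w,w'$.

We claim that there is $\xi\in\R^F$ such that
\begin{equation}
\label{eqXi}
Z=\sum_{n\in F}w_ne(\xi_n)\quad\text{and}\quad Z'=\sum_{n\in F}w'_ne(\xi_n)\quad\text{are linearly independent over }\R .
\end{equation}
Indeed,
\[
\Im(\overline{Z}Z')=\sum_{\substack{n,l\in F\\ n<l}}(w_nw'_l-w_lw'_n)\sin2\pi(\xi_l-\xi_n).
\]
The sines are linearly independent functions of $\xi$, and at least one coefficient is nonzero. This proves the claim. We fix such a vector $\xi$.

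\subsubsection{A limiting form of the new equation}
Let $G$ be the closure in $\T^N\times\T^r$ of the group of points $q(\alpha,\tau)$ with $q\in(J+1)\Z$. By Kronecker's theorem, $G$ projects onto $\T^r$. The preimage of $G$ in $\R^N\times\R^r$ is a closed subgroup, so it is a countable union of translates of a linear subspace. Countably many translates of a proper subspace cannot cover $\R^r$, so this linear subspace projects onto $\R^r$. Therefore there is a linear map $M:\R^r\to\R^N$ such that
\begin{equation}
\label{eqG}
(Mu,u)\bmod1\ \in\ G\qquad\text{for all }u\in\R^r .
\end{equation}

For $u\in\R^r$ let $v(u)$ be the unique vector in $T$ for which
\[
x(u):=Mu+v(u)
\]
agrees with $\xi$ on $F$. It depends continuously on $u$. We claim that $u$ can be chosen so that
\begin{equation}
\label{eqZero}
\frac1N\sum_{n=0}^{N-1}e(x_n(u))+\sum_{i=1}^re(u_i)=0 .
\end{equation}

For $z$ in the closed unit disk define $u(z)\in\R^r$ by
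\[
u_{1},u_2=\pm\frac1{2\pi}\arccos\frac{\Re z}2,\qquad
u_{3},u_4=\frac14\pm\frac1{2\pi}\arccos\frac{\Im z}2,\qquad
u_l=\frac{l}{r-4}\quad(5\leq l\leq r).
\]
This map is continuous. The last $r-4\geq2$ exponentials $e(u_l)$ add up to zero, so $\sum_l e(u_l(z))=z$. The continuous map
\[
z\mapsto-\frac1N\sum_{n=0}^{N-1}e\big(x_n(u(z))\big)
\]
takes the closed unit disk into itself. By Brouwer's theorem it has a fixed point $z$, and then $u=u(z)$ solves \eqref{eqZero}. We fix this $u$, and write $v=v(u)$ and $x=x(u)$.

\subsubsection{Solving the new equation}
By Dirichlet's theorem, $q(\alpha,\tau)$ returns arbitrarily close to the origin of the torus for arbitrarily large positive multiples $q$ of $J+1$. Together with \eqref{eqG}, this gives a sequence of multiples $q\to+\infty$ of $J+1$ along which
\[
q(\alpha,\tau)\to(Mu,u)\pmod1 .
\]
For large $q$ and for $(a,b)$ in the unit disk of $\R^2$, define
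\[
\beta^q(a,b)=h\Big(\frac{v+aw+bw'}{q}\Big),\qquad
\Psi_q(a,b)=\frac1N\sum_{n=0}^{N-1}e\big(q\beta^q_n(a,b)\big)+p(q).
\]
By \eqref{eqH}, the maps $q(\beta^q-\alpha)$ converge in the $C^1$ norm to $v+aw+bw'$. Hence, along our sequence, $\Psi_q$ converges in $C^1$ to
\[
\Psi(a,b)=\frac1N\sum_{n=0}^{N-1}e(x_n+aw_n+bw'_n)+\sum_{i=1}^re(u_i).
\]
We have $\Psi(0,0)=0$ by \eqref{eqZero}. The vectors $w,w'$ vanish outside $F$, and $x=\xi$ on $F$. So the partial derivatives of $\Psi$ at the origin are $2\pi iZ/N$ and $2\pi iZ'/N$. By \eqref{eqXi}, the origin is a nondegenerate zero of $\Psi:\R^2\to\CC$.

A nondegenerate zero persists under small $C^1$ perturbations. Thus for large $q$ in our sequence, $\Psi_q$ has a zero $(a_q,b_q)$ in the open unit disk at which its two partial derivatives are linearly independent over $\R$. Put
\[
\alpha'=\beta^q(a_q,b_q).
\]
Then $\alpha'\to\alpha$ as $q\to+\infty$. Using Lemma \ref{lemOpen}, we fix $q_{J+1}=q$ so large that $\|\alpha'-\alpha\|_\infty<\eps'$ and that $\alpha'$ satisfies (B) for the first $J$ pairs.

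We have $\Phi(\alpha')=0$, and the $N$-periodic sequence $e(q\alpha'_n)+p(q)$ has mean zero. So $\alpha'$ satisfies (A) for all $J+1$ pairs, provided that $\eta_{J+1}<1/N$.

\subsubsection{Independence of the enlarged system}
It remains to check (B) for small $\eta_{J+1}>0$. By Lemma \ref{lemOpen} it suffices to do so for $\eta_{J+1}=0$, in which case there are only two new sequences, $e(\pm q\alpha'_n)$.

Take a linear relation in the enlarged family, and split it according to the eigenvalues of the shift by $N$. The parts with eigenvalue different from one involve only the old sequences, so they are trivial. The remaining part has the form
\begin{equation}
\label{eqRel}
c\,e(q\alpha'_n)+c'\,e(-q\alpha'_n)+\sum_{j\leq J}\ \sum_{s=\pm1}\ \sum_{|k|\leq\eta_jN}c_{j,s,k}\,e(kn/N+sq_j\alpha'_n)=0 .
\end{equation}
Let $y\in\R^N$ be either of the two partial derivatives of $\beta^q$ at $(a_q,b_q)$. Since $\Phi\circ\beta^q=0$, we have $D\Phi(\alpha')y=0$. Multiply \eqref{eqRel} by $y_n$ and sum over a period. The triple sum disappears, by \eqref{eqDPhi} at $\alpha'$ and its complex conjugate. We are left with
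\[
c\,\zeta+c'\,\overline\zeta=0,\qquad \zeta:=\sum_{n=0}^{N-1}y_n\,e(q\alpha'_n).
\]
Here $\zeta$ is $N/(2\pi iq)$ times the corresponding partial derivative of $\Psi_q$. The two values of $\zeta$ therefore span $\CC$ over $\R$, which forces $c=c'=0$. The other coefficients in \eqref{eqRel} then vanish by (B) for the first $J$ pairs. Lemma \ref{lemStep} is proved.
\qed

\subsection{Proof of Theorem \ref{thmSeq}}
The constant sequence $\alpha^{(0)}=\sigma$ is admissible for the empty list. By repeated use of Lemma \ref{lemStep} we obtain positive multiples $q_j$ of $j$, numbers $0<\eta_j\leq2^{-j-4}$, and periodic sequences $\alpha^{(J)}$ admissible for $(q_j,\eta_j)_{j\leq J}$, with
\[
\|\alpha^{(J)}-\alpha^{(J-1)}\|_\infty<2^{-J}\eps .
\]
They converge uniformly to a sequence $\alpha$ with $|\alpha_n-\sigma|<\eps$. For $J\geq j$, condition (A) and complex conjugation show that the distribution
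\[
\sum_{n\in\Z}\big(e(-q_j\alpha^{(J)}_n)+p(-q_j)\big)\,e(-nt)
\]
vanishes in $(-\eta_j,\eta_j)$. This property passes to the uniform limit. Since $\sum_n e(-nt)=\delta_0$ in $(-1,1)$, we obtain \eqref{eqGap}.
\qed

\section{Functions that tile by no lattice}
\label{secAper}

We can now construct the set in Theorem \ref{thmSpec}. We then give the weighted example on the line, where the same mutual cancellation is achieved by an explicit formula.

\subsection{Proof of Theorem \ref{thmSpec}}
It is convenient to perturb $\frac13\Z^d$ and rescale at the end. Choose points $a_m=(a_{m,1},\dots,a_{m,d})$, $1\leq m\leq3^d$, one within distance $\eps/6$ of each point of $\{0,\frac13,\frac23\}^d$. We require that all the numbers $a_{m,i}$, together with $1$, be linearly independent over $\Q$.

For $m>d$ put $\Lam_m=\Z^d+a_m$. For $1\leq k\leq d$ put $i=k-1$ (cyclically), and apply Theorem \ref{thmSeq} with $\eps/6$ in place of $\eps$ and with
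\begin{equation}
\label{eqP}
\sigma=a_{k,i},\qquad p(q)=\sum_{m\neq k}e(qa_{m,i}).
\end{equation}
This is allowed, since $r=3^d-1\geq8$. Denote the resulting sequence by $\alpha^k$, and let
\[
\Lam_k=\big\{\,n+a_k+(\alpha^k_{n_k}-a_{k,i})\,\e_i\ :\ n\in\Z^d\big\}.
\]
In words, each layer $\{n_k=\mathrm{const}\}$ of $\Z^d+a_k$ slides within its own hyperplane, in the direction $\e_{k-1}$. The sets $\Lam_m$, $1\leq m\leq 3^d$, are disjoint. If $\Lam'$ is their union, then $\Lam=3\Lam'$ has the form \eqref{eqPert}.

For $k\leq d$ the set $\Lam_k$ has the periods $\e_l$, $l\neq k$, so $\spec(\Lam_k)\subset H_k$. It has the same projection along $\e_{k-1}$ as $\Z^d+a_k$. By \eqref{eqSlab},
\begin{equation}
\label{eqSame}
\ft\delta_{\Lam_k}=\sum_{n\in\Z^d}e(-n\cdot a_k)\,\delta_n\quad\text{in the slab }\{|t_{k-1}|<1\}.
\end{equation}
It follows that $\spec(\Lam')$ is contained in the set $\Sigma$ of \eqref{eqSigma}, and that $\ft\delta_{\Lam'}=3^d\delta_0$ near the origin.

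Next we verify \eqref{eqMiss} for $S=\spec(\Lam')$. Given $i$, let $k$ be the index with $k-1=i$. Let $q=q_j$ be one of the integers that Theorem \ref{thmSeq} provides for the sequence $\alpha^k$.

For each $m\neq k$ we have $\ft\delta_{\Lam_m}=e(-qa_{m,i})\,\delta_{q\e_i}$ near $q\e_i$. For $m>d$ this is Poisson's formula, and for $m\leq d$ it follows from \eqref{eqSame}, because $m-1\neq i$. By \eqref{eqP}, these sets together contribute $p(-q)\,\delta_{q\e_i}$.

To find the contribution of $\Lam_k$, apply Poisson's formula in all the variables other than $x_k$. In the open cube $q\e_i+(-1,1)^d$ this gives
\[
\ft\delta_{\Lam_k}=\delta_q(t_i)\otimes\bigotimes_{l\neq i,k}\delta_0(t_l)\otimes\Big(e(-a_{k,k}t_k)\sum_{n\in\Z}e(-q\alpha^k_n)\,e(-nt_k)\Big).
\]
By \eqref{eqGap}, this equals $-p(-q)\,\delta_{q\e_i}$ near $q\e_i$. The two contributions cancel, so $q_j\e_i\notin\spec(\Lam')$. Since $q_j$ is a positive multiple of $j$, and $j$ is arbitrary, \eqref{eqMiss} holds.

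By Theorem \ref{thmObs}, no nonempty set of bounded density whose spectrum lies in $\spec(\Lam')$ has a nonzero period. This property is invariant under dilations, so it holds for $\Lam=3\Lam'$. Finally, $\ft\delta_\Lam=\delta_0$ near the origin. This proves Theorem \ref{thmSpec}, and with it Theorem \ref{thmMain}.
\qed

\subsection{Proof of Theorem \ref{thmWeights}}
Let $\gamma=\sqrt2$ and
\[
X=(\Z+\sqrt3)\cup(\Z-\sqrt3),\qquad Y=\gamma^{-1}X,\qquad\Lam=X\cup Y .
\]
The sets $X$ and $Y$ are disjoint. With $c(k)=2\cos(2\pi k\sqrt3)$ we have
\[
\ft\delta_X=\sum_{k\in\Z}c(k)\,\delta_k,\qquad\ft\delta_Y=\gamma\sum_{k\in\Z}c(k)\,\delta_{\gamma k}.
\]
The numbers $1,\sqrt2,\sqrt3$ are linearly independent over $\Q$. By Kronecker's theorem there are strictly increasing sequences of positive integers $q_j$ and $q'_j$, both divisible by $j$, such that
\[
\sum_j|c(q_j)|<\frac\eps2,\qquad\sum_j|c(q'_j)|<\frac\eps2,\qquad
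\frac{q_j}{\gamma}\to\frac14,\quad\gamma q'_j\to\frac14\pmod1 .
\]
Let $\mu=m_X\delta_X+m_Y\delta_Y$, where
\[
m_X(x)=1-\gamma\sum_jc(q'_j)\cos(2\pi\gamma q'_jx),\qquad
m_Y(x)=1-\gamma^{-1}\sum_jc(q_j)\cos(2\pi q_jx).
\]
Both weights take values in $(1-\eps,1+\eps)$. The Fourier transforms of $m_X\delta_X$ and $m_Y\delta_Y$ are atomic measures, supported respectively in the countable closed sets
\[
E_X=\Z+\{0,\pm\tfrac14,\pm\gamma q'_1,\pm\gamma q'_2,\dots\},\qquad
E_Y=\gamma\big(\Z+\{0,\pm\tfrac14,\pm q_1/\gamma,\pm q_2/\gamma,\dots\}\big).
\]
In each pair of braces the listed numbers are distinct modulo one, and all except $\pm\frac14$ are isolated modulo one.

It follows that $\ft\mu=(2+2\gamma)\delta_0$ near the origin. Near $q_j$ the two transforms are $c(q_j)\delta_{q_j}$ and $-c(q_j)\delta_{q_j}$. Near $\gamma q'_j$ they are $-\gamma c(q'_j)\delta_{\gamma q'_j}$ and $\gamma c(q'_j)\delta_{\gamma q'_j}$. So $\supp(\ft\mu)$ contains none of the points $q_j$, $\gamma q'_j$.

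Suppose that $a\Z\subset\supp(\ft\mu)$ for some $a>0$. If $a$ or $a/\gamma$ is rational, then $a\Z$ contains one of the points just listed, which is impossible. If both are irrational, then by Weyl's equidistribution theorem the integers $n$ with $an\in E_X\cup E_Y$ have density zero, which is impossible too. Thus $\supp(\ft\mu)$ contains no lattice.

Let $f$ be given by Lemma \ref{lemTile}, so that $f*\mu=1$. A tiling $f+a^{-1}\Z$ would force $\ft f$ to vanish on $a\Z\setminus\{0\}$, and hence would give $a\Z\subset\supp(\ft\mu)$. So no such tiling exists.
\qed

\section{Tilings at level zero with no density}
\label{secZero}

In this section we prove Theorem \ref{thmDensity}. It is a consequence of the following result.

\begin{thm}
\label{thmGapDens}
Let $0<a<b$ and $2b<D_1<D_2$. There is a uniformly discrete set $\Lam\subset\R$ satisfying \eqref{eqDens}, such that $\ft\delta_\Lam$ vanishes in $\{a<|t|<b\}$.
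\end{thm}

Indeed, given $f$ as in Theorem \ref{thmDensity}, choose $a$ with $\supp(\ft f\,)\subset\{a<|t|<b\}$. Let $\chi$ be a Schwartz function such that $\ft\chi$ is supported in this open set and equals one on $\supp(\ft f\,)$. Then $f=f*\chi$ and $\chi*\delta_\Lam=0$. By Fubini's theorem, $f*\delta_\Lam=0$ a.e.

To prove Theorem \ref{thmGapDens} we use Kargaev's fixed point method, as in \cite{Kar82}, \cite{KL16}, \cite{Lev22}. The difference is that we perturb a set of slowly varying density instead of a lattice.

\subsection{A set with slowly varying density}
Let $\rho_0:\R\to[D_1,D_2]$ be an even Lipschitz function which, on the interval $[j!+1,(j+1)!]$, $j\geq2$, equals $D_1$ for even $j$ and $D_2$ for odd $j$. Let $\psi\geq0$ be a Schwartz function with $\int\psi=1$ and $\supp(\ft\psi)\subset(-a,a)$. For a small $\eps>0$, to be fixed later, put
\[
\rho(x)=\int\rho_0(\eps(x-y))\,\psi(y)\,dy .
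\]
Then $D_1\leq\rho\leq D_2$, $\|\rho'\|_\infty=O(\eps)$, and $\supp(\ft\rho)\subset(-a,a)$. The integrals of $\rho(x)$ and $\rho_0(\eps x)$ over $(-r,r)$ differ by a bounded amount. Hence
\begin{equation}
\label{eqMeans}
\liminf_{r\to+\infty}\frac1{2r}\int_{-r}^r\rho=D_1,\qquad\limsup_{r\to+\infty}\frac1{2r}\int_{-r}^r\rho=D_2 .
\end{equation}

Let $\phi(x)=\int_0^x\rho$, and define $x_n$ by $\phi(x_n)=n$. Then $x_{n+1}-x_n\geq1/D_2$. The bounded function $s=\lfloor\phi\rfloor-\phi+\frac12$ satisfies
\begin{equation}
\label{eqSaw}
s'=\sum_{n\in\Z}\delta_{x_n}-\rho .
\end{equation}

\subsection{The linearized problem}
Fix $c$ with $b<c<D_1/2$. Let $K$ be a real even Schwartz function with $\ft K=1$ on $[-b,b]$ and $\supp(\ft K)\subset(-c,c)$. Let $\mathcal B$ be the Banach space of real bounded continuous functions $u$ with $\supp(\ft u)\subset[-c,c]$, under the supremum norm. Define a linear operator $L:\mathcal B\to\mathcal B$ by
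\[
Lu=K*\Big(u-\sum_{n\in\Z}\frac{u(x_n)}{\rho(x_n)}\,\delta_{x_n}\Big).
\]

\begin{lem}
\label{lemSmall}
As $\eps\to0$, both $\|K*s\|_\infty$ and the operator norm $\|L\|$ tend to zero.
\end{lem}

\begin{proof}
Let $\eps_\nu\to0$, and index the corresponding objects by $\nu$. Take any points $y_\nu\in\R$ and any $u_\nu\in\mathcal B$ with $\|u_\nu\|_\infty\leq1$. It suffices to show that $(K*s_\nu)(y_\nu)$ and $(L_\nu u_\nu)(y_\nu)$ tend to zero along a subsequence.

The functions $u_\nu$ are uniformly Lipschitz, by Bernstein's inequality. After passing to a subsequence we thus have, locally uniformly in $x$,
\[
\rho_\nu(y_\nu+x)\to D,\qquad\phi_\nu(y_\nu+x)-\lfloor\phi_\nu(y_\nu)\rfloor\to Dx+\theta,\qquad u_\nu(y_\nu+x)\to u(x),
\]
where $D\in[D_1,D_2]$, $\theta\in[0,1]$ and $u\in\mathcal B$. The points $x_n$, translated by $-y_\nu$, remain $1/D_2$-separated and converge locally to the progression $X=(\Z-\theta)/D$. By dominated convergence,
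\[
(K*s_\nu)(y_\nu)\to(K*s_\infty)(0),\qquad
(L_\nu u_\nu)(y_\nu)\to\big(K*(u\cdot(1-D^{-1}\delta_X))\big)(0),
\]
where $s_\infty$ is a $1/D$-periodic function of mean zero.

The Fourier transforms of $s_\infty$ and of $1-D^{-1}\delta_X$ are supported in $D\Z\setminus\{0\}$. That of $u\cdot(1-D^{-1}\delta_X)$ is therefore supported in $\{|t|\geq D-c\}$. Since $D-c>c$, both limits are zero.
\end{proof}

\subsection{Proof of Theorem \ref{thmGapDens}}
For $u\in\mathcal B$ put $h_n=u(x_n)/\rho(x_n)$ and
\[
H(u)=\sum_{n\in\Z}\big(\mathbf 1_{[x_n,\infty)}-\mathbf 1_{[x_n+h_n,\infty)}\big),
\]
which is a bounded function. We look for a fixed point of the map
\[
\mathcal T u=K*(s+u-H(u))
\]
from $\mathcal B$ into itself. We have $\mathcal Tu=K*s+Lu-Ru$, where
\[
(Ru)(x)=\sum_{n\in\Z}\int_0^{h_n}\big(K(x-x_n-y)-K(x-x_n)\big)\,dy .
\]
The points $x_n$ are $1/D_2$-separated and $K'$ decays rapidly. So there is a constant $C$, independent of $\eps$, such that for $0<r_0\leq1$,
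\[
\|Ru-R\tilde u\|_\infty\leq Cr_0\|u-\tilde u\|_\infty\qquad\text{whenever }\|u\|_\infty,\|\tilde u\|_\infty\leq r_0 .
\]
Fix $r_0$ with $Cr_0\leq\frac14$ and $r_0/D_1\leq1/(4D_2)$. Then use Lemma \ref{lemSmall} to fix $\eps$ with $\|L\|\leq\frac14$ and $\|K*s\|_\infty\leq r_0/2$. Since $R0=0$, the map $\mathcal T$ is a contraction of the closed ball of radius $r_0$ into itself. Let $u$ be its fixed point, and put
\[
\Lam=\{x_n+h_n:n\in\Z\}.
\]
As $|h_n|\leq1/(4D_2)$, the set $\Lam$ is uniformly discrete and
\[
\#(\Lam\cap(-r,r))=\int_{-r}^r\rho+O(1).
\]
So \eqref{eqDens} follows from \eqref{eqMeans}.

Since $\ft K=1$ on $[-b,b]$, the equation $u=\mathcal Tu$ implies that the Fourier transform of $s-H(u)$ vanishes in $(-b,b)$. The same is then true of its derivative, which by \eqref{eqSaw} is
\[
(s-H(u))'=\delta_\Lam-\rho .
\]
Thus $\ft\delta_\Lam=\ft\rho$ in $(-b,b)$. Since $\ft\rho$ is supported in $(-a,a)$, the theorem follows.
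\qed

\section{Open problems}
\label{secOpen}

Our methods leave the following questions unanswered.

\subsection{Dimension one}
Does the spectrum of every nonempty set $\Lam\subset\R$ of bounded density contain a lattice? A positive answer would solve the remaining case of \cite[Section 6.4]{KL21}. By the proof of Theorem \ref{thmWeights}, it would have to use the fact that all the masses of $\delta_\Lam$ are equal.

\subsection{Exponential decay and indicator functions}
Can a function of exponential decay tile by a set of bounded density, but by no lattice? The function in Theorem \ref{thmMain} only has the decay $\exp(-|x|^\kappa)$ with $\kappa<1$. The same question can be asked for the indicator function of an unbounded set of finite measure.

\subsection{Weak periodicity}
The set $\Lam$ in Theorem \ref{thmMain} has no period, but it is a finite union of sets each having $d-1$ independent periods. Is there an integrable function that tiles, but none of whose translation sets, at any level, is a finite union of sets with a nonzero period?

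\end{document}
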